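\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\arsinh}{arsinh}
\newcommand{\E}{\mathbb{E}}

\title{Ergodic coexistence and extinction in a two-colour Hastings--Levitov model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Turnbull and Turner introduced a version of HL(0) with two competing colours. Their main theorem states that, for suitably tuned particle sizes, the long-time law of the harmonic measure of a colour converges in the small-particle limit to the stationary law of a diffusion. We show that this is false as stated: under its hypotheses, one colour can die out almost surely at every small particle size. We then give a short proof of the same conclusion under one further condition. This condition constrains the model only in a vanishing neighbourhood of the boundary, and it excludes none of the limit laws.
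\end{abstract}

\section{Introduction}

In the Hastings--Levitov model HL(0) \cite{HL}, a planar cluster is built by composing independent conformal maps, one for each particle. Suppose that the initial circle is split into two coloured arcs and that each particle inherits the colour of the point where it lands. The results of Norris and Turner \cite{NT} show that, in the small-particle limit, one colour takes over. Turnbull and Turner \cite{TT} asked whether this can be prevented by making particle sizes depend on harmonic measure, and their main theorem gives conditions for a non-trivial ergodic limit.

Our aim is a simpler proof of that theorem. However, \emph{the theorem is false as stated, so it cannot be proved at its full stated strength}. We give a counterexample, supply a missing hypothesis, and prove the corrected theorem by an argument which involves no diffusion process and no coupling construction.

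\subsection{The two-colour model}

Parametrise the unit circle by $\mathbb{R}/2\mathbb{Z}$. When a slit of logarithmic capacity $\kappa$ is attached at $0$ and then mapped back into the circle, the point $u\in(0,2)$ moves to
\begin{equation}\label{eq:gamma}
\gamma_\kappa(u)=\frac2\pi\arccos\left(e^{-\kappa/2}\cos\frac{\pi u}{2}\right).
\end{equation}
We use the same formula at $u=0$ and $u=2$. If a particle lands on an arc of length $x$, at distance $u$ from one end, then the length of that arc becomes $\gamma_\kappa(u)+\gamma_\kappa(x-u)$.

In the model of \cite{TT}, the circle consists of a red arc of length $X^c_t$ and a blue arc of length $2-X^c_t$, with $X^c_0=1$. Thus $X_t^c/2$ is the harmonic measure of the red part of the cluster. Particles arrive at independent uniform positions, at the times of a Poisson process of rate $c^{-3/2}$. When the red arc has length $x$, the next particle has capacity
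\[
\kappa^+=cs^+(x,c)\ \text{ if it is red},\qquad \kappa^-=cs^-(x,c)\ \text{ if it is blue},
\]
where $s^\pm(\cdot,c):(0,2)\to(0,\infty)$ are measurable. We assume throughout that, as $c\to0$,
\begin{equation}\label{eq:H}
s^\pm(x,c)\to s(x),\qquad h_c(x):=c^{-1/2}\log(c^{-1})\big(s^+(x,c)-s^-(x,c)\big)\to h(x),
\end{equation}
uniformly on $(0,2)$, where $s$ and $h$ are continuous on $[0,2]$ and $s>0$ on $(0,2)$. In \cite{TT}, $s$ and $h$ are required to be Lipschitz, which is stronger.

\subsection{Coexistence and extinction}

Set $a=32s^{3/2}/(3\pi^3)$, $b=h/\pi^2$ and $Lf=bf'+\frac12af''$. The scale function and speed density of $L$ are
\[
\rho(x)=\int_1^x\exp\left(-2\int_1^y\frac{b(u)}{a(u)}\,du\right)dy,\qquad m(x)=\frac{1}{a(x)\rho'(x)}.
\]
The remaining hypotheses of \cite[Theorem 3.2]{TT} are as follows.
\begin{enumerate}
\item[(i)] $\rho(0+)=-\infty$ and $\rho(2-)=\infty$.
\item[(ii)] $M=\int_0^2m(x)\,dx$ is finite.
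\item[(iii)] For some $C>D>0$, we have $2(x-1)b(x)+a(x)\le D-C(x-1)^2$ on $(0,2)$.
\end{enumerate}
Its conclusion, with limits taken in distribution on $[0,2]$, is that
\begin{equation}\label{eq:claim}
X_\infty=\lim_{c\to0}\lim_{t\to\infty}X^c_t\ \text{ exists and has density } m/M.
\end{equation}
We use (iii) only through its values at the endpoints, which give
\begin{equation}\label{eq:inward}
h(0)>0>h(2).
\end{equation}

The additional hypothesis says that a particle of one colour, whose length is of order $\sqrt{\kappa^\pm}$, is always much shorter than the arc of the other colour.
\begin{enumerate}
\item[(iv)] There is $\alpha>0$ such that, for all sufficiently small $c$ and all $x\in(0,2)$,
\[
cs^-(x,c)\le c^\alpha x^2\qquad\text{and}\qquad cs^+(x,c)\le c^\alpha(2-x)^2.
\]
\end{enumerate}
Our results may be summarised as follows.

\begin{theorem}\label{thm:summary}
Consider models which satisfy \eqref{eq:H} and \textup{(i)--(iii)}.
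\begin{enumerate}
\item[\textup{(a)}] There is such a model, with $s$ and $h$ Lipschitz, for which $X_\infty$ is uniform on the two-point set $\{0,2\}$. In particular, \eqref{eq:claim} can fail.
\item[\textup{(b)}] Whenever $X_\infty$ exists, the restriction of its law to $(0,2)$ is a multiple of $m(x)\,dx$.
\item[\textup{(c)}] If \textup{(iv)} also holds, then \eqref{eq:claim} holds.
\item[\textup{(d)}] Every such model can be made to satisfy \textup{(iv)} by altering $s^\pm$ only within distance $O(c^{1/4})$ of the endpoints, without changing $s$ or $h$.
\end{enumerate}
\end{theorem}

So the answer given in \cite{TT}, that ergodic coexistence is possible, is correct, and every limit law claimed there does occur.

The argument in \cite{TT} combines a functional limit theorem, the ergodic theorem for diffusions and an explicit coupling. From it we keep two ideas: the use of a Lyapounov function, and the comparison of the jump distribution with Lebesgue measure. We replace its Taylor expansions by an exact formula for the drift, and we identify the limit directly from the stationarity equation. The latter method is well known; see Echeverr\'ia \cite{Ech}, and Braverman, Dai and Miyazawa \cite{BDM} for its use in avoiding an interchange of limits. The only non-elementary result we quote is the standard ergodic theorem for Harris chains. Our extinction argument is related to that of Berger, Procaccia and Turner \cite[Section 6]{BPT}, who use the martingale property of harmonic measure to show that the trees of stationary HL(0) are finite. We know of no earlier correction to \cite{TT}.

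Section \ref{sec:est} contains the estimates on a single jump. In Section \ref{sec:limit} we prove a criterion for extinction, followed by parts (b) and (c). The examples in Section \ref{sec:ex} give parts (a) and (d).

\section{Drift and variance estimates}\label{sec:est}

Put $g_\kappa(u)=\gamma_\kappa(u)-u$ and $J_\kappa(x,u)=g_\kappa(u)+g_\kappa(x-u)$. The process $X^c_t$ has generator $L^c=c^{-3/2}(P-I)$, where
\begin{equation}\label{eq:P}
Pf(x)=\frac12\int_0^xf\big(x+J_{\kappa^+}(x,u)\big)\,du+\frac12\int_0^{2-x}f\big(x-J_{\kappa^-}(2-x,u)\big)\,du.
\end{equation}
This is the kernel of \cite[Section 2]{TT}. We write $\Delta$ for the jump from $x$, $\Delta_\pm$ for its positive and negative parts, and $\E_x$ for expectation over this one step. Exchanging the colours replaces $x$ by $2-x$ and preserves the hypotheses, so boundary estimates need only be proved near $0$.

Differentiating \eqref{eq:gamma} in $\kappa$, and using $g_0=0$, gives
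\begin{equation}\label{eq:g}
g_\kappa(u)=\frac1\pi\int_0^\kappa\frac{\cos(\pi u/2)}{\sqrt{e^t-\cos^2(\pi u/2)}}\,dt.
\end{equation}
Hence $g_\kappa$ is strictly decreasing and $g_\kappa(2-u)=-g_\kappa(u)$. As $\gamma_\kappa$ is strictly increasing, $-1\le g_\kappa'\le0$ and
\[
J_\kappa(x,u)=g_\kappa(u)-g_\kappa(u+2-x)\in(0,2-x).
\]
Thus red particles increase $X^c_t$, blue particles decrease it, and it stays in $(0,2)$. Since $e^t-\cos^2(\pi u/2)\ge t+\sin^2(\pi u/2)$, we also have
\begin{equation}\label{eq:gbound}
|g_\kappa(u)|\le\min\left\{\sqrt\kappa,\ \frac{\kappa}{\sin(\pi u/2)}\right\},\qquad\text{so that}\qquad \Delta_\pm\le2\sqrt{\kappa^\pm}.
\end{equation}

Let $G_\kappa(x)=\int_0^xg_\kappa(u)\,du$. Then $G_\kappa(2-x)=G_\kappa(x)$, and \eqref{eq:P} gives
\begin{equation}\label{eq:mean}
\E_x\Delta_\pm=G_{\kappa^\pm}(x)\le x\sqrt{\kappa^\pm}.
\end{equation}
The integrand in \eqref{eq:g} can be integrated exactly in $u$, with the result that
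\[
G_\kappa(x)=\int_0^\kappa A_t(x)\,dt,\qquad A_t(x)=\frac2{\pi^2}\arsinh\frac{\sin(\pi x/2)}{\sqrt{e^t-1}}>0.
\]
Since $\kappa^+-\kappa^-=c^{3/2}h_c(x)/\log(c^{-1})$, the drift is
\begin{equation}\label{eq:drift}
b^c(x):=c^{-3/2}\E_x\Delta=\frac{h_c(x)}{\log(c^{-1})}\,A_t(x)\quad\text{for some $t$ between $\kappa^-$ and $\kappa^+$}.
\end{equation}
Finally, if $x\le1$ and $t\le\kappa\le1$, then $\sin(\pi x/2)\ge x$ and $e^t-1\le4\kappa$. Using $2/\pi^2>1/5$ and $\arsinh y\ge\log(1+y)\ge y/(1+y)$, we obtain
\begin{equation}\label{eq:lower}
A_t(x)\ge\frac15\log\left(1+\frac{x}{2\sqrt\kappa}\right),\qquad G_\kappa(x)\ge\frac{\kappa x}{5(x+2\sqrt\kappa)}.
\end{equation}

\begin{proposition}\label{prop:gen}
If $f\in C^2(0,2)$, then $L^cf\to Lf$ as $c\to0$, uniformly on each interval $K_\delta=[\delta,2-\delta]$ with $\delta\in(0,1)$.
\end{proposition}

\begin{proof}
All estimates in this proof are uniform in $x\in K_\delta$, where $\kappa^\pm\asymp c$. The jumps are $O(\sqrt c)$, so by Taylor's theorem it suffices to show that $b^c\to b$ and $c^{-3/2}\E_x\Delta^2\to a$. The first limit follows from \eqref{eq:drift}, because $A_t(x)=\pi^{-2}\log(c^{-1})+O(1)$ when $t\asymp c$.

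For the second, \eqref{eq:g} shows that, for fixed $v\geq 0$ and as $\kappa\to0$,
\begin{equation}\label{eq:scaling}
\kappa^{-1/2}g_\kappa(v\sqrt\kappa)\to\frac1\pi\int_0^1\frac{dt}{\sqrt{t+\pi^2v^2/4}}=\sqrt{v^2+4/\pi^2}-v.
\end{equation}
By \eqref{eq:gbound}, the left side is bounded by $\min\{1,1/v\}$ when $v\sqrt\kappa\le1$. Dominated convergence therefore gives
\[
\kappa^{-3/2}\int_0^{x/2}g_\kappa(u)^2\,du\to\int_0^\infty\left(\sqrt{v^2+4/\pi^2}-v\right)^2dv=\frac{16}{3\pi^3}.
\]
For $u\le x/2$, \eqref{eq:gbound} gives $J_\kappa(x,u)-g_\kappa(u)=O(\kappa)=o(\kappa^{3/4})$. By symmetry in $u$ and the triangle inequality in $L^2$,
\[
\frac12\int_0^xJ_\kappa(x,u)^2\,du=\int_0^{x/2}J_\kappa(x,u)^2\,du\sim\frac{16}{3\pi^3}\kappa^{3/2}.
\]
Apply this to the two terms of \eqref{eq:P} and add.
\end{proof}

\begin{remark}
The proof in \cite{TT} uses that $b^c\to b$ uniformly on the whole of $(0,2)$, and this is where it breaks down. For fixed $c$, \eqref{eq:mean} gives $b^c(0+)=0$, whereas (iii) forces $b(0)>0$. The inward drift needs red particles, and these rarely arrive when the red arc is short.
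\end{remark}

\section{Long-time limits}\label{sec:limit}

\subsection{Extinction of a colour}

We first show that a colour is lost whenever (iv) fails by a power of $x$ at both endpoints.

\begin{theorem}\label{thm:ext}
Fix $c$. Suppose that there are $k\in(0,1]$ and $\beta\in[0,2)$ such that
\[
cs^-(x,c)\ge kx^\beta\quad\text{and}\quad cs^+(2-x,c)\ge kx^\beta\qquad\text{for all }x\in(0,1].
\]
Then, almost surely, all but finitely many particles have the same colour, and $X^c_t$ converges to $0$ or to $2$ as $t\to\infty$.
\end{theorem}

\begin{proof}
Let $y(x)=\min\{x,2-x\}$, $p=1-\beta/2$, $\lambda=30/(pk)$ and $U(x)=\exp(-\lambda y(x)^p)$. Take $x\le1$. As $G_\kappa$ increases with $\kappa$, we may apply \eqref{eq:lower} with $\kappa=kx^\beta$ to get
\[
G_{\kappa^-}(x)\ge \frac{k}{15}x^{1+\beta/2}.
\]
A blue particle arrives with probability $1-x/2$. In that case, the concavity of $x^p$ gives
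\[
U(x+\Delta)/U(x)\ge1+\lambda\big(x^p-(x-\Delta_-)^p\big)\ge1+\lambda px^{p-1}\Delta_-.
\]
Discarding the contribution of red particles and using \eqref{eq:mean},
\[
PU(x)/U(x)\ge1-x/2+\lambda px^{p-1}G_{\kappa^-}(x)\ge1+x.
\]
By symmetry, $PU\ge(1+y)U\ge U+e^{-\lambda}y$ on all of $(0,2)$.

Let $Y_n$ be the length of the shorter arc after $n$ particles. Since $0\le U\le1$, summing the last inequality along the chain gives $\sum_n\E Y_n\le e^\lambda$. Hence $Y_n\to0$ almost surely. Moreover, particle $n+1$ lands on the shorter arc with probability $\E Y_n/2$, so by the Borel--Cantelli lemma all particles eventually land on the longer arc. An arc grows when it receives a particle, so from then on the longer arc keeps its colour.
\end{proof}

\subsection{The ergodic limit}

The next result needs only \eqref{eq:H}, and it gives Theorem \ref{thm:summary}(b).

\begin{proposition}\label{prop:interior}
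Suppose that, for each $c$ in a sequence tending to $0$, the law of $X^c_t$ converges weakly on $[0,2]$ to $\mu^c$ as $t\to\infty$. If $\mu^c\to\mu$ weakly along this sequence, then $\mu(dx)=q\,m(x)\,dx$ on $(0,2)$ for some constant $q\ge0$.
\end{proposition}

\begin{proof}
Let $\psi\in C^1(0,2)$ have compact support, and choose $f$ with $f'=\rho'\psi$. Since $L\rho=0$, we have $Lf=\psi'/(2m)$. The function $f$ is constant near each endpoint and the jumps are $O(\sqrt c)$, so Proposition \ref{prop:gen} gives $\|L^cf-Lf\|_\infty\to0$. By Dynkin's formula,
\[
\left|\frac1T\int_0^T\E\,Lf(X^c_t)\,dt\right|\le\|L^cf-Lf\|_\infty+\frac{2\|f\|_\infty}{T}.
\]
Letting $T\to\infty$ and then $c\to0$, we find that $\int(\psi'/m)\,d\mu=0$. Thus the measure $\mu(dx)/m(x)$ on $(0,2)$ has zero distributional derivative, and so it is a multiple of Lebesgue measure.
\end{proof}

It remains to show that, under (iv), the inner limit exists and no mass collects at the endpoints. We use the following form of the ergodic theorem for Harris chains \cite[Theorems 11.3.4 and 13.3.3]{MT}.

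\begin{theorem}[Foster--Harris]\label{thm:harris}
Let $Q$ be a Markov kernel on an interval, with $Q(x,\{x\})\ge1/2$ for all $x$. Let $K$ be a Borel set, and let $W\ge0$ be a finite measurable function which is bounded on $K$. Suppose that
\begin{itemize}
\item $QW\le W-\varepsilon+B\mathbf 1_K$ for some constants $\varepsilon,B>0$;
\item $Q^N(x,\cdot)\ge\nu$ for all $x\in K$, for some $N\ge1$ and some non-zero measure $\nu$.
\end{itemize}
Then $Q$ has a unique invariant probability measure, and $Q^n(x,\cdot)$ converges to it in total variation for every $x$.
\end{theorem}

\begin{theorem}\label{thm:main}
Suppose that \eqref{eq:H} and \textup{(i)--(iv)} hold. For all sufficiently small $c$, the law of $X^c_t$ converges in total variation as $t\to\infty$ to a probability measure $\mu^c$ on $(0,2)$. As $c\to0$, $\mu^c$ converges weakly to $m(x)\,dx/M$.
\end{theorem}

\begin{proof}
Throughout, $c$ is sufficiently small. By \eqref{eq:inward}, there are $\delta_0\in(0,1/4)$ and $h_0>0$, independent of $c$, such that $h_c\ge h_0$ on $(0,\delta_0]$ and $h_c\le-h_0$ on $[2-\delta_0,2)$. Set $K=K_{\delta_0}$.

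\medskip\noindent\emph{A Lyapounov function.}
Fix a non-negative $V\in C^2[0,2]$ with $V(x)=|x-1|$ for $|x-1|\ge1/2$. Let $w(x)=1/x$ and
\[
W(x)=V(x)+c^{3/2-\alpha/4}\big(w(x)+w(2-x)\big).
\]
By \eqref{eq:gbound} and (iv), $\Delta_-\le2c^{\alpha/2}x\le x/2$. Hence, by \eqref{eq:mean} and (iv),
\[
(P-I)w(x)=-\E_x\frac{\Delta}{x(x+\Delta)}
\le\frac{2G_{\kappa^-}(x)}{x^2}-\frac{G_{\kappa^+}(x)}{x(x+2\sqrt{\kappa^+})}
\le2c^{\alpha/2}-\frac{G_{\kappa^+}(x)}{x(x+2\sqrt{\kappa^+})}.
\]
Together with the symmetric bound for $w(2-x)$, this gives $L^cW\le L^cV+4c^{\alpha/4}$ on $(0,2)$.

For $x\le\delta_0$ we keep the negative term. Here $L^cV=-b^c$, since $V$ is linear within reach of one jump, and $\kappa^-<\kappa^+\le1$. Writing $z=1+x/(2\sqrt{\kappa^+})$, we obtain from \eqref{eq:drift} and \eqref{eq:lower} that
\[
L^cW(x)\le4c^{\alpha/4}-\frac{h_0\log z}{5\log(c^{-1})}-\frac{c^{-\alpha/4}}{20z^2}.
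\]
If $z\ge c^{-\alpha/8}$, the first subtracted term is at least $h_0\alpha/40$. Otherwise the second is at least $1/20$. So, with $\eta=\min\{h_0\alpha,2\}/50$, we have $L^cW\le-\eta$ on $(0,\delta_0]$, and likewise on $[2-\delta_0,2)$. Combining these bounds with Proposition \ref{prop:gen}, for each fixed $\delta\in(0,\delta_0]$,
\begin{equation}\label{eq:lyap}
L^cW\le F_\delta+o(1)\ \text{ uniformly on $(0,2)$},\qquad
F_\delta=\begin{cases}LV&\text{on }K_\delta,\\-\eta&\text{on }[0,2]\setminus K_\delta.\end{cases}
\end{equation}

\medskip\noindent\emph{The limit $t\to\infty$.}
Let $Q=(I+P)/2$, so that $Q-I=\frac12c^{3/2}L^c$. By \eqref{eq:lyap} with $\delta=\delta_0$, the first hypothesis of Theorem \ref{thm:harris} holds.

For the second, let $\ell=c^{3/4}$ and $x\in K_{\delta_0/2}$. The map $u\mapsto J_{\kappa^+}(x,u)$ is $1$-Lipschitz, because $-1\le g_\kappa'\le0$. By \eqref{eq:gbound} and \eqref{eq:scaling}, it is of order $\sqrt c$ at $u=0$ and is $O(c)$ at $u=x/2$, uniformly in $x$. Its range therefore contains $[\ell,3\ell]$. The same applies to blue jumps. A $1$-Lipschitz map does not increase Lebesgue measure, so
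\[
P(x,dy)\ge\tfrac12\,dy\qquad\text{on }\{\ell\le|y-x|\le3\ell\}.
\]
Taking a red step and then a blue step, $P^2(x,dy)\ge\frac\ell4\,dy$ on $\{|y-x|\le\ell\}$ for all $x\in K$. Now fix an integer $n\ge4/\ell$. Join $x,y\in K$ by $n$ equal steps, and let each intermediate point vary in $K$ by at most $\ell/4$. This shows that $P^{2n}(x,dy)\ge(\ell/4)^{2n-1}dy$ for $x,y\in K$. As $Q^{2n}\ge4^{-n}P^{2n}$, the second hypothesis holds.

Hence $Q^j(1,\cdot)$ converges in total variation to some $\mu^c$ as $j\to\infty$. So does the law of $X^c_t$, which is that of the $Q$-chain after an independent Poisson number of steps with mean $2c^{-3/2}t$.

\medskip\noindent\emph{The limit $c\to0$.}
Let $\mu$ be a subsequential weak limit of $\mu^c$ on $[0,2]$. By Proposition \ref{prop:interior}, $\mu(dx)=q\,m(x)\,dx$ on $(0,2)$. Iterating \eqref{eq:lyap} gives
\[
0\le Q^jW(1)\le W(1)+\tfrac12c^{3/2}\sum_{i<j}\big(Q^iF_\delta(1)+o(1)\big),
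\]
where the $o(1)$ term depends only on $c$ and $\delta$. Dividing by $j$ and letting $j\to\infty$, we get $\int F_\delta\,d\mu^c\ge-o(1)$. The function $F_\delta$ is bounded and $\mu$-almost everywhere continuous, so $\int F_\delta\,d\mu\ge0$. Since $mLV=\frac12(V'/\rho')'$, it follows that
\[
\eta\,\mu(\{0,2\})\le q\int_\delta^{2-\delta}m\,LV\,dx=\frac q2\left(\frac1{\rho'(\delta)}+\frac1{\rho'(2-\delta)}\right).
\]
By \eqref{eq:inward}, $\rho'$ is monotone near each endpoint, so by (i) it tends to infinity there. Letting $\delta\to0$ gives $\mu(\{0,2\})=0$, and hence $q=1/M$. All subsequential limits therefore equal $m(x)\,dx/M$, which completes the proof.
\end{proof}

\section{Examples of extinction and coexistence}\label{sec:ex}

We begin with the counterexample of Theorem \ref{thm:summary}(a). For $c<1$, let $\varepsilon_c=c^{1/2}/\log(c^{-1})$ and
\begin{equation}\label{eq:counter}
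s^+(x,c)=x(2-x)+\varepsilon_c(2-x),\qquad s^-(x,c)=x(2-x)+\varepsilon_cx.
\end{equation}
Then \eqref{eq:H} holds with the Lipschitz functions $s(x)=x(2-x)$ and $h(x)=2(1-x)=s'(x)$. Direct integration gives
\[
\rho'(x)=\exp\left(\frac{3\pi}{8}\big(s(x)^{-1/2}-1\big)\right).
\]
This is not integrable at either endpoint, and $m=1/(a\rho')$ is bounded, so (i) and (ii) hold. Since $s^{3/2}\le s=1-(x-1)^2$, condition (iii) holds with $D=32/(3\pi^3)$ and $C=D+4/\pi^2$. Thus every hypothesis of \cite[Theorem 3.2]{TT} is satisfied.

On the other hand, $s^-(x,c)=s^+(2-x,c)\ge x$ for $x\le1$, so Theorem \ref{thm:ext} applies with $k=c$ and $\beta=1$. By the symmetry between the colours, for every $c<1$, $X^c_t$ converges to $0$ or to $2$, with probability $1/2$ each. So $X_\infty$ has no density.

The example in \cite[Section 4]{TT} behaves in the same way. There
\begin{equation}\label{eq:theirs}
s^-(x,c)=s^+(2-x,c)=\pi^2\left(\big(3x(2-x)/16\big)^{2/3}+\varepsilon_cx\right),
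\end{equation}
and Theorem \ref{thm:ext} applies with $\beta=2/3$. Hence $X_\infty$ is uniform on $\{0,2\}$, rather than on $(0,2)$.

We now prove Theorem \ref{thm:summary}(d). Take any $s^\pm$ satisfying \eqref{eq:H} and (i)--(iii). Note that $s(0)=s(2)=0$, since otherwise $b/a$ would be bounded near an endpoint, contrary to (i). For small $c$, set $\hat s^\pm=s^\pm-d$, where
\[
d(x,c)=\big(s^-(x,c)-c^{-1/2}x^2\big)_++\big(s^+(x,c)-c^{-1/2}(2-x)^2\big)_+.
\]
As $s^\pm$ are uniformly bounded, the first term vanishes unless $x=O(c^{1/4})$, and the second unless $2-x=O(c^{1/4})$. In these regions $s^\pm\to0$, so $d\to0$ uniformly. The function $h_c$ is unchanged, and so $\hat s^\pm$ satisfy \eqref{eq:H} with the same $s$ and $h$. They are positive: near $0$, \eqref{eq:inward} gives $\hat s^+>\hat s^-=\min\{s^-,c^{-1/2}x^2\}>0$, and similarly near $2$. Finally, (iv) holds with $\alpha=1/2$.

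For instance, \eqref{eq:theirs} has $a(x)=2x(2-x)$ and $b(x)=2(1-x)$. Thus $\rho'(x)=1/(x(2-x))$ and $m=1/2$, and (iii) holds with $C=6$ and $D=2$. After the modification above, Theorem \ref{thm:main} shows that $X_\infty$ is indeed uniform on $(0,2)$.

\begin{remark}
The exponent $2$ in (iv) cannot be lowered. Modify \eqref{eq:counter} in the same way, but with the squares in $d$ replaced by powers $\beta\in[1,2)$. The resulting model satisfies \eqref{eq:H}, (i)--(iii) and the corresponding weakening of (iv). However, $\hat s^-(x,c)=\hat s^+(2-x,c)\ge x^\beta$ for $x\le1$ and small $c$, so one colour dies out by Theorem \ref{thm:ext}. We do not claim that (iv) itself is necessary for \eqref{eq:claim}.
\end{remark}

\end{document}
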